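# Exact Quantum Many-Body Scars at Every Strength of Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical and perturbative studies indicate that quantum many-body scars coexist with confinement in the spin-1/2 U(1) quantum link model. We prove this coexistence at zero mass, for every confining potential $\chi\neq0$ and arbitrarily long chains. On a ring we construct six exact area-law eigenstates in the middle of the spectrum, four of them labeled by the roots of one quartic equation. All six violate the strong eigenstate thermalization hypothesis. On an open chain we find a four-dimensional space of states with perfect revivals of period $2\pi/\sqrt{\chi^2+\kappa^2/2}$, where $\kappa$ is the matter–gauge coupling. The free precession behind these revivals is exact only at zero mass. We also bound the self-fidelity of the charge-proliferated state from below at all times.

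## 1 Introduction

Constrained spin chains link ergodicity breaking to lattice gauge theory. The PXP model describes the revivals observed in Rydberg arrays [1,2], and it is equivalent to the spin-1/2 U(1) quantum link model [3]. Under this equivalence, a staggered detuning $\chi$ shifts the topological $\theta$-angle and confines the charges [3,4].

Desaules *et al.* [5] charted the dynamical phases of this model and concluded that quantum many-body scars (QMBS) survive confinement. Their evidence consists of finite-size numerics and a first-order expansion around a freely precessing spin-1 chain. At large $\chi$, Schrieffer–Wolff expansions predict fragmentation on prethermal timescales [5,6], and mid-spectrum states with a large overlap on the polarized state have been seen numerically [7]. These methods do not decide whether nonthermal eigenstates persist in the thermodynamic limit at fixed $\chi$.

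More is known at the deconfined point $\chi=0$. Lin and Motrunich [8] found two exact matrix product state (MPS) zero modes, together with four eigenstates of the open chain. Ivanov and Motrunich [9] added four area-law zero modes, $\Theta_1,\Theta_2,\Omega,\Omega^*$. Desaules [10] showed that the Lin–Motrunich state is the only "excitable" zero mode with a two-site unit cell. An exponentially large nullspace survives at $\chi\neq0$ [2,5], but to our knowledge no area-law state in it has been constructed.

Here we construct six such states for every $\chi\neq0$. Section 2 fixes notation. Section 3 presents the states, the mechanism behind them and the exact revivals. Section 4 treats strong confinement and nonzero mass, and Sec. 5 lists observable signatures. The longer calculations are in the Appendices.

## 2 Model and mapping

This section collects known material. In the physical gauge sector the Hamiltonian is [3,5]

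$$
\hat H=-\kappa\sum_{l=1}^{L_m}\hat P_{l-1}\hat s^x_l\hat P_{l+1}-\sum_{l=1}^{L_m}\left[2\mu+(-1)^l\chi\right]\hat s^z_l ,\tag{1}
$$

where $\kappa>0$, $\mu$ is the mass, and $\hat P_l=1-\hat n_l=\frac12-\hat s^z_l$. It acts on configurations without adjacent excitations. On an open chain, the projectors beyond the ends are dropped.

We take $L_m=2N$ with $N\ge2$ and group the sites into cells [8,11]:

$$|-\rangle=|{\bullet}{\circ}\rangle,\qquad|0\rangle=|{\circ}{\circ}\rangle,\qquad|+\rangle=|{\circ}{\bullet}\rangle .$$

A word $s_1\dots s_N$ is *allowed* if no $+$ is immediately followed by a $-$. On a ring, words are read cyclically. Let $\hat{\mathcal P}$ project onto the allowed words. Up to the constant $\mu L_m$,

$$
\hat H=-\frac\kappa2\,\hat{\mathcal P}\sum_{j=1}^N h_j\,\hat{\mathcal P},\qquad
h=\begin{pmatrix}b&1&0\\1&0&1\\0&1&a\end{pmatrix}\tag{2}
$$

in the basis $(+,0,-)$, with $a=(4\mu-2\chi)/\kappa$ and $b=(4\mu+2\chi)/\kappa$. Except in Sec. 4.2 and Appendix D we set $\mu=0$, so that

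$$a=-b=-2\chi/\kappa .$$

## 3 Exact scars in the presence of confinement

### 3.1 Six zero modes

On a ring, any three matrices $A_0,A_\pm$ define a state

$$
|A\rangle=\sum_{s\ \text{allowed}}\operatorname{tr}(A_{s_1}\cdots A_{s_N})\,|s_1\dots s_N\rangle .\tag{3}
$$

The sum itself imposes the blockade, so $A_+A_-$ need not vanish.

The state $|\Phi_1\rangle$ is defined by

$$
A_0=\begin{pmatrix}a&-\frac12\\1&0\end{pmatrix},\quad
A_+=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
A_-=\begin{pmatrix}0&0\\2a&-1\end{pmatrix}.\tag{4}
$$

The state $|\Phi_2\rangle$ has the same $A_0$ and $A_+$, with $A_-=-A_+$.

The other four states $|\Theta_\nu\rangle$ are labeled by the roots of

$$
16\nu^2(1-\nu^2)=3a^2(4\nu^2-1).\tag{5}
$$

For $a\ne0$, the left side minus the right side is a concave quadratic in $\nu^2$. It is positive at $\nu^2=0$ and $\nu^2=\frac14$, and negative at $\nu^2=1$. One solution for $\nu^2$ is therefore negative and the other lies in $(\frac14,1)$. This gives four distinct roots, none equal to $0$, $\pm\frac12$ or $\pm1$. For each root define the nonzero numbers

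$$\alpha=\nu-\tfrac12,\quad\beta=\nu+\tfrac12,\quad p=1+\nu,\quad q=1-\nu,\quad\tau=2\nu/a ,$$

and put $\gamma=2a\alpha-\frac23\nu\beta\tau$. The matrices are

$$
A_0=\begin{pmatrix}a\alpha&p\tau&-\alpha p\\-\frac13q\tau&a\beta&-\beta q\\ \alpha&\beta&0\end{pmatrix},\quad
A_+=\begin{pmatrix}\alpha&0&0\\0&\beta&0\\0&0&0\end{pmatrix},\quad
A_-=\begin{pmatrix}0&0&0\\-\alpha&-\beta&0\\ \gamma&-2\alpha p\tau&-\alpha\end{pmatrix}.\tag{6}
$$

**Main result.** *Let $\mu=0$ and $\chi\neq0$.*

1. *$\hat H$ annihilates $|\Phi_1\rangle$, $|\Phi_2\rangle$ and the four states $|\Theta_\nu\rangle$ for every $N\geq2$.*
2. *For large $N$ the six states are nonzero, and their normalized overlaps decay exponentially in $N$. In particular, they are linearly independent.*
3. *For each state there is an $N$-independent projector on eight consecutive sites with expectation value $1$. Its thermal value at the same energy is below $0.4$ as $N\to\infty$.*

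The strong eigenstate thermalization hypothesis thus fails at every confining potential. This includes the range where the level statistics are chaotic [5]. We prove statement 1 in Sec. 3.2, statement 3 in Sec. 3.3, and statement 2 in Appendix B.

At $\chi=0$, $\Phi_{1,2}$ reduce to the states of Ref. [8]. We found the family (6) by deforming the state $\Theta_1$ of Ref. [9]. As $\chi\to0$, the ratio $\beta/\alpha$ tends to $3,\frac13,-1,-1$ on the four branches. These are the corresponding eigenvalue ratios of $\Theta_1,\Theta_2,\Omega,\Omega^*$. None of the proofs uses this correspondence.

### 3.2 Mechanism

The states are annihilated through a telescoping sum. This technique goes back to Ref. [12] and is treated in general in Refs. [13,14]. Ivanov and Motrunich [9] adapted it to blockaded chains. We use a version of their criterion that includes the detuning and allows $A_+A_-\ne0$.

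Acting with $h$ on one cell replaces $A_s$ by $F_s$, where

$$F_0=A_++A_-,\qquad F_\pm=A_0\mp aA_\pm .$$

For an auxiliary matrix $X$, define the defects $D_\pm=F_\pm-[X,A_\pm]$. We claim that $\hat H|A\rangle=0$ whenever

$$
[X,A_0]=F_0,\qquad D_+A_+=A_-D_-=0,\qquad D_+A_0=A_0D_-=A_+A_- .\tag{7}
$$

To see this, fix an allowed word $s$. The only single-cell moves that make it forbidden are $(+,0)\to(+,-)$ and $(0,-)\to(+,-)$. Since $|A\rangle$ has no weight on forbidden words,

$$
\Big\langle s\Big|\sum_jh_j\Big|A\Big\rangle=\sum_j\operatorname{tr}(\cdots F_{s_j}\cdots)-\sum_{j:\ (s_j,s_{j+1})\in\{(+,0),(0,-)\}}\operatorname{tr}(\cdots A_+A_-\cdots).\tag{8}
$$

The dots stand for the unchanged factors, and $A_+A_-$ occupies positions $j,j+1$.

Now write each $F_s$ as $[X,A_s]$ plus its defect. The commutators add up to the trace of a commutator, which vanishes. A defect $D_+$ is followed either by $A_+$, giving zero, or by $A_0$, giving $A_+A_-$. A defect $D_-$ is preceded either by $A_-$, giving zero, or by $A_0$, giving $A_+A_-$. The surviving terms cancel the second sum in Eq. (8) one by one, which proves the claim.

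It remains to give $X$ for each state. For $\Phi_1$, take

$$X=\begin{pmatrix}0&\frac12\\1&a\end{pmatrix}.\tag{9}$$

Then $[X,A_0]=F_0$ and $D_\pm=A_+A_-=0$.

For $\Phi_2$, take $X=A_0$. Then $F_0=0$ and

$$D_+=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\qquad D_-=\begin{pmatrix}0&0\\2&0\end{pmatrix},$$

so Eq. (7) holds with $A_+A_-=-A_+$.

For $\Theta_\nu$, take

$$
X=\begin{pmatrix}-a&p\tau&p\\ \frac13q\tau&a&-\nu\\1&1&-p\tau\end{pmatrix}.\tag{10}
$$

Appendix A verifies Eq. (7) for this choice entry by entry. This proves statement 1.

### 3.3 Entanglement and local observables

The blockade can be absorbed into the matrices at the cost of one extra dimension. Write $A_+A_-=-uv^T$, with $u=v=e_1$ for $\Phi_2$, and with $u=\beta e_2$, $v^T=(\alpha,\beta,0)$ for $\Theta_\nu$. Define

$$
\tilde A_0=\begin{pmatrix}A_0&0\\0&0\end{pmatrix},\quad
\tilde A_+=\begin{pmatrix}A_+&u\\0&0\end{pmatrix},\quad
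\tilde A_-=\begin{pmatrix}A_-&0\\v^T&0\end{pmatrix}.\tag{11}
$$

For $\Phi_1$, set $\tilde A_s=A_s$. In all cases $\tilde A_+\tilde A_-=0$. The extra index can only be entered through $\tilde A_+$ and left through $\tilde A_-$, so the traces of allowed words are unchanged. Each state is therefore an ordinary MPS of bond dimension at most $4$.

On $\ell$ consecutive cells, the reduced state is supported on the span of the vectors $\sum_s(\tilde A_{s_1}\cdots\tilde A_{s_\ell})_{ij}|s\rangle$. There are at most $16$ of these, so the entanglement entropy is at most $\ln16$. The projector $\hat\Pi_\ell$ onto their span has expectation value $1$.

Translation by one site exchanges the sublattices, so $\operatorname{tr}\hat H=0$. The Gibbs state with zero energy is thus the uniform mixture of allowed configurations. These are counted by the transfer matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, whose leading eigenvalue is $\varphi=(1+\sqrt5)/2$ with eigenvector $(\varphi,1)$. As $N\to\infty$, any configuration of $2\ell$ sites has probability at most $\varphi^{3-2\ell}/(1+\varphi^2)$. Hence

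$$
\lim_{N\to\infty}\langle\hat\Pi_\ell\rangle_{\rm thermal}\le\frac{16\,\varphi^{3-2\ell}}{1+\varphi^2}.\tag{12}
$$

This is below $0.4$ at $\ell=4$, which proves statement 3.

For $\Phi_1$, Appendix C gives closed forms. Let

$$\Lambda=\tfrac12\Big[1+a^2+\sqrt{(1+a^2)^2+3}\,\Big].$$

Then the norm and the excitation density on either sublattice are

$$
\langle\Phi_1|\Phi_1\rangle=\Lambda^N+\Big(\frac{-3}{4\Lambda}\Big)^N+2^{1-N},\qquad
\lim_{N\to\infty}\langle\hat n_l\rangle=\frac{(\Lambda-1)(\Lambda+\frac12)}{(\Lambda-\frac12)(\Lambda^2+\frac34)} .\tag{13}
$$

The Néel state $|{+}\cdots{+}\rangle$ has amplitude $1$, so its normalized squared overlap with $\Phi_1$ scales as $\Lambda^{-N}$. For $|\chi|\le0.57\kappa$ we have $\Lambda<\varphi^2$, and this overlap is exponentially larger than the average $\sim\varphi^{-2N}$ over an eigenbasis. That range contains the optimal revival point $\chi=\kappa/\sqrt8$ of Ref. [5].

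### 3.4 Perfect revivals on an open chain

Using the matrices (4), a row vector $\lambda$ and a column vector $\rho$, define

$$|\lambda,\rho\rangle=\sum_s\lambda A_{s_1}\cdots A_{s_N}\rho\;|s\rangle .$$

These states obey the blockade because $A_+A_-=0$. The products $A_+^2$, $A_0A_+$, $A_+A_0$, $A_0^2$ span all $2\times2$ matrices, and $A_0$ is invertible. The states therefore span a four-dimensional space for every $N\geq2$.

Since $F_s=[X,A_s]$ for all $s$, the telescoping sum leaves only boundary terms:

$$\sum_jh_j|\lambda,\rho\rangle=|\lambda X,\rho\rangle-|\lambda,X\rho\rangle .$$

The right side again obeys the blockade, so

$$
e^{-i\hat Ht}|\lambda,\rho\rangle=\big|\lambda e^{i\kappa tX/2},\,e^{-i\kappa tX/2}\rho\big\rangle .\tag{14}
$$

The eigenvalues of $X$ in Eq. (9) are $\frac12(a\pm\sqrt{a^2+2})$. The four energies are therefore $0,0,\pm\omega$, and every state in this space revives perfectly with period

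$$
T=\frac{2\pi}{\omega},\qquad\omega=\sqrt{\chi^2+\kappa^2/2}.\tag{15}
$$

Reference [5] obtained this expression as an approximation to the Néel revival period. For the states $|\lambda,\rho\rangle$ it is exact at every size and every $\chi$.

The oscillation is visible on a single link. Take $\lambda=(1,0)$ and let $\rho$ be an eigenvector of $X$. Appendix C shows that

$$
\langle\hat n_1(t)\rangle=C_N\sin^2\frac{\omega t}{2},\qquad
\lim_{N\to\infty}C_N=\frac{4(\Lambda-1)}{(\Lambda+\frac32)(\Lambda-\frac12)} .\tag{16}
$$

The limiting amplitude is nonmonotonic in the confining potential. It grows from $2/3$ at $\chi=0$ to a maximum of $3-\sqrt5\approx0.76$ at $a^2=3-\sqrt5$, that is, at $|\chi|\approx0.44\kappa$. At large $|\chi|$ it decays as $\kappa^2/\chi^2$.

## 4 Strong confinement and nonzero mass

### 4.1 Stability of the polarized state at all times

The polarized, or charge-proliferated, state is $|\mathbf 0\rangle=|{\circ}\cdots{\circ}\rangle$. At $\kappa=0$ it is degenerate with every configuration that has equally many excitations on the two sublattices, so no gap protects it. Nevertheless, on a ring its self-fidelity $\mathcal F(t)=|\langle\mathbf 0|e^{-i\hat Ht}|\mathbf 0\rangle|^2$ satisfies

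$$
\mathcal F(t)\ge1-\frac{3L_m\kappa^2}{2\chi^2}\qquad\text{for all }t .\tag{17}
$$

To prove this, let $w$ be the normalized squared overlap of $|\mathbf 0\rangle$ with $|\Phi_1\rangle$. The return amplitude equals $w$ plus a term of modulus at most $1-w$. Hence $\mathcal F\ge1-4(1-w)$, and it suffices to show that $1-w\le3N/a^2$.

This is trivial for $a^2<2$. For $a^2\ge2$, the matrix $A_0$ in Eq. (4) has real eigenvalues with sum $a$ and product $\frac12$. Let $\xi\ge\frac12$ be the larger of their squares. Then $\xi+1/(4\xi)=a^2-1$ and $(\operatorname{tr}A_0^N)^2\ge\xi^N+2^{1-N}$. Also $\Lambda>a^2+1\geq3$, so

$$\Lambda-\xi=2+\frac3{4\Lambda}+\frac1{4\xi}\le\frac{11}4 .$$

Equation (13) gives $\langle\Phi_1|\Phi_1\rangle\geq\Lambda^N$, and therefore

$$
1-w\le\frac{\Lambda^N-\xi^N+\big(\frac{3}{4\Lambda}\big)^N}{\Lambda^N}\le\frac{11N+1}{4\Lambda}\le\frac{3N}{a^2}.
$$

At fixed $L_m$ and $|\chi|\to\infty$, single spin flips already give $1-\mathcal F(\pi/|\chi|)\sim L_m\kappa^2/\chi^2$. In this limit the bound is optimal up to the factor $3/2$.

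Equation (17) is useful for $L_m\ll\chi^2/\kappa^2$. For longer chains, $|\Phi_1\rangle$ is an exactly stationary dressed version of the polarized state. By Eq. (13), its excitation density at large $|\chi|$ is asymptotically $\kappa^2/(4\chi^2)$, whereas the thermal density is $1/(1+\varphi^2)\approx0.28$.

### 4.2 Role of the mass

The states of Sec. 3.4 evolve as if the cells were independent. We can determine exactly where in the $(\mu,\chi)$ plane this is possible. On an open chain with $N\ge4$, let $\mathcal S$ be the space of states $|\psi\rangle$ for which $e^{-it\sum_jh_j}|\psi\rangle$ obeys the blockade at all times. Appendix D proves that, for every $\chi$,

$$
\dim\mathcal S=\begin{cases}4,&\mu=0,\\0,&\mu\ne0 .\end{cases}\tag{18}
$$

Section 3.4 therefore contains all states that precess freely in this sense. This does not exclude exact eigenstates of other kinds at nonzero mass.

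## 5 Experimental probes

In the Bose–Hubbard realization of Refs. [4,5], an excitation is a doublon on a gauge site. Equations (13) and (16) are thus predictions for site-resolved occupations in the gauge-theory limit. The states $|\lambda,\rho\rangle$ have bond dimension two, so a sequential circuit with one ancilla qubit can in principle prepare them [15].

Our open-chain results assume the same $|\chi|$ on every site. The open link model of Ref. [5] has half this potential on its two boundary spins, so a compensating offset is needed there.

## 6 Conclusions and outlook

We have proved that scarring and confinement coexist along the whole massless line of the spin-1/2 quantum link model. Six exact scars exist at each $\chi\ne0$, from the chaotic regime to the fragmented one. The simplest of them yields perfect boundary revivals and a fidelity bound valid for all times.

These results do not establish the persistence of the bulk Néel revivals, whose optimum near $\chi=\kappa/\sqrt8$ still rests on the analysis of Ref. [5]. Ivanov and Motrunich proposed one of their states as a member of the Néel scar tower at $\chi=0$ [9]. Quasiparticles built on $|\Theta_\nu\rangle$ may therefore offer a route to that problem. It is also open whether exact area-law scars exist at $\mu\neq0$.

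## Appendix A: Verification of the three-dimensional solution

The definitions give

$$\beta-\alpha=1,\quad\alpha+\beta=2\nu=a\tau,\quad\alpha p+\beta q=\nu,\quad q(1+\beta)+3\alpha p=2\nu\beta .$$

Equation (5) is equivalent to $\Delta\equiv\alpha\beta-\frac13pq\tau^2=0$. Multiplying by $a$ gives $3a\alpha\beta=2\nu pq\tau$.

With these identities, Eqs. (6) and (10) yield

$$
XA_0=\begin{pmatrix}
-a^2\alpha+\frac\alpha2&p(2\nu\alpha+\beta)&p(a\alpha-\beta q\tau)\\
\frac23\nu q(\alpha-1)-\nu\alpha&a^2\beta-\frac\beta2&-q(\frac13\alpha p\tau+a\beta)\\
a\alpha-\frac13q\tau-\alpha p\tau&a\beta-\alpha p\tau&-\nu
\end{pmatrix},
$$

$$
A_0X=\begin{pmatrix}
-a^2\alpha-\frac\alpha2&p(2\nu\beta-\alpha)&p(a\alpha-\nu\tau+\alpha p\tau)\\
\frac23\nu q(\beta+1)-\beta q&a^2\beta-\frac\beta2&pq\tau(\beta-\frac13)-a\beta\nu\\
-a\alpha+\frac13\beta q\tau&a\beta+\alpha p\tau&\alpha p-\beta\nu
\end{pmatrix}.
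$$

Their difference is $A_++A_-$. In particular, its $(2,3)$ entry is $2a\alpha\beta-\frac43\nu pq\tau=0$ and its $(3,1)$ entry is $\gamma$.

Recall that $A_+A_-=-\beta e_2v^T$ with $v^T=(\alpha,\beta,0)$. As $A_+$ is diagonal, one reads off $D_+=-\beta e_2e_3^T$. Hence $D_+A_+=0$ and $D_+A_0=-\beta e_2v^T$.

Next we show that $D_-=kv^T$, where

$$k=(2\beta p\tau,\ -2\alpha p\tau,\ 4\nu\beta-2p\tau^2)^T .$$

The entries of $D_-=A_0+aA_--XA_-+A_-X$ are

$$
\begin{aligned}
(1,1):&\quad-2a\alpha\beta+p\tau(\alpha+\tfrac23\nu\beta)=\alpha k_1,\\
(1,2):&\quad p\tau(1+\beta+2\alpha p)=\beta k_1,\\
(1,3):&\quad0,\\
(2,1):&\quad2a\alpha\beta-\tfrac13\tau\,[q(1+\beta)+2\nu^2\beta]=\alpha k_2,\\
(2,2):&\quad-2\alpha\beta p\tau=\beta k_2,\\
(2,3):&\quad\nu-\alpha p-\beta q=0,\\
(3,1):&\quad\alpha+4\nu\alpha p-2\alpha^2\beta-\tfrac23\nu\beta p\tau^2=\alpha k_3+(3-2\nu)\Delta,\\
(3,2):&\quad2\beta-\alpha-4\nu\alpha p-2p\tau^2(\alpha p+\tfrac13\nu\beta)=\beta k_3-2(4\nu+3)\Delta,\\
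(3,3):&\quad2a\alpha\beta+\tfrac23\nu p\tau(3\alpha-\beta)=0 .
\end{aligned}
$$

Finally, $v^Tk=0$, which gives $(A_0k)_3=(A_-k)_2=0$. The first row of $A_-$ vanishes. The remaining components are

$$
\begin{aligned}
(A_0k)_1&=2\alpha\beta p\,(a\tau-2\nu)=0,\\
(A_0k)_2&=4\beta\,[\alpha\beta-\nu(\alpha p+\beta q)]=-\beta,\\
(A_-k)_3&=8\nu\beta\Delta=0 .
\end{aligned}
$$

Thus $A_0D_-=-\beta e_2v^T$ and $A_-D_-=0$, which completes Eq. (7).

## Appendix B: Independence of the six states

We use two standard facts about MPS [16].

- If the matrices of a tensor generate the full matrix algebra, the tensor is either normal or periodic. In the normal case, its transfer map has a unique, simple eigenvalue of largest modulus, with positive definite left and right eigenvectors. In the periodic case, the matrices cyclically permute two or more blocks and are all traceless.
- For two normal tensors, either $B_s=cYA_sY^{-1}$ for some scalar $c$ and invertible $Y$, or the normalized overlap of their states decays exponentially in $N$.

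In all six cases $\operatorname{tr}\tilde A_+\neq0$. Normality therefore follows if the algebra $\mathcal A$ generated by the $\tilde A_s$ is full. For this it suffices to find a rank-one element $xy^T\in\mathcal A$ such that $\mathcal Ax$ contains all columns and $y^T\mathcal A$ contains all rows.

For $\Phi_1$, use $A_+=e_1e_1^T$ and the two nonzero off-diagonal entries of $A_0$.

For $\Phi_2$, use $\tilde A_+=e_1y^T$ with $y^T=(1,0,1)$. The columns $e_1,\tilde A_0e_1,\tilde A_-e_1$ are independent. So are the rows $y^T$, $y^T\tilde A_0=(a,-\frac12,0)$ and $y^T\tilde A_0^2=(a^2-\frac12,-\frac a2,0)$.

For $\Theta_\nu$, we have $\tilde A_+=\alpha E_1+\beta E_2$, with spectral projectors $E_1=e_1e_1^T$ and $E_2=e_2(e_2+e_4)^T$. Both lie in $\mathcal A$. The columns $e_1$, $E_2\tilde A_0e_1$, $\tilde A_0e_1$, $\tilde A_-e_1$ form a triangular matrix with diagonal $(1,-\frac13q\tau,\alpha,\alpha)$. For the rows, take $e_1^T$, $e_1^T\tilde A_0E_2=p\tau(0,1,0,1)$, and

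$$e_1^T\tilde A_0=(a\alpha,\,p\tau,\,-\alpha p,\,0),\qquad e_1^T\tilde A_0\tilde A_-=\big(*,\ p\tau(2\alpha^2p-\beta),\ \alpha^2p,\ 0\big).$$

The middle two components of the last two rows have determinant $-2\alpha\beta^2p^2q\tau\ne0$, so the four rows are independent.

All six tensors are therefore normal. The bond dimensions $2,3,4$ distinguish $\Phi_1$, $\Phi_2$ and the $\Theta_\nu$.

To distinguish the four roots, note that $e_4^T$ is, up to scale, the only row annihilated by both $\tilde A_0$ and $\tilde A_+$. Its image $e_4^T\tilde A_-$ is a left eigenvector of $\tilde A_-$ with eigenvalue $-\beta$. An equivalence between $\Theta_\nu$ and $\Theta_{\nu'}$ would thus force $\beta'=c\beta$. The trace of $\tilde A_+$ then gives $\alpha'=c\alpha$. Subtracting yields $c=1$, and so $\nu'=\nu$. This proves statement 2.

## Appendix C: Transfer matrix of $\Phi_1$

Let $\mathcal E(\sigma)=\sum_sA_s\sigma A_s^T$. It multiplies antisymmetric matrices by $\sum_s\det A_s=\frac12$. On symmetric matrices $\sigma=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ it acts as

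$$
\begin{pmatrix}x\\y\\z\end{pmatrix}\mapsto
\begin{pmatrix}1+a^2&-a&\frac14\\a&-\frac12&0\\1+4a^2&-4a&1\end{pmatrix}
\begin{pmatrix}x\\y\\z\end{pmatrix}.
$$

The characteristic polynomial of this matrix is

$$Q(\zeta)=(\zeta-\tfrac12)\big[\zeta^2-(1+a^2)\zeta-\tfrac34\big].$$

The norm in Eq. (13) is $\operatorname{tr}\mathcal E^N$.

Weighting either the $s=+$ or the $s=-$ term of $\mathcal E$ by a factor $f$ changes $Q$ by $-(f-1)(\zeta-1)(\zeta+\frac12)$. The density on the corresponding sublattice is

$$\partial_f\ln\Lambda\big|_{f=1}=\frac{(\Lambda-1)(\Lambda+\frac12)}{\Lambda\,Q'(\Lambda)},$$

which is the second formula in Eq. (13).

For Eq. (16), note that the first site is excited exactly when $s_1=-$. The eigenvector $\rho$, which we take real, only acquires a phase in Eq. (14). Only the second component of $\lambda e^{i\kappa tX/2}$ contributes when $s_1=-$, and its squared modulus is $\sin^2(\omega t/2)/(a^2+2)$. Writing $\sigma_n=\mathcal E^n(\rho\rho^T)$ and using conservation of the norm, we obtain

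$$C_N=\frac{(A_-\sigma_{N-1}A_-^T)_{22}}{(a^2+2)\,(\sigma_N)_{11}}=\frac{(\sigma_N)_{22}-(\sigma_{N-1})_{11}}{(a^2+2)\,(\sigma_N)_{11}} .$$

By normality, $\sigma_n/\Lambda^n$ tends to a positive multiple of the leading eigenvector, for which $x=1$ and $z=4-3/\Lambda$. Hence $C_N\to4(\Lambda-1)/[\Lambda(a^2+2)]$. Equation (16) follows from $\Lambda(a^2+2)=(\Lambda+\frac32)(\Lambda-\frac12)$.

## Appendix D: States that precess freely

We work in the eigenbasis of $h$, as Ref. [10] does at $\mu=\chi=0$. The matrix $h$ is tridiagonal with nonzero off-diagonal entries. Its eigenvalues $\epsilon_1<\epsilon_2<\epsilon_3$ are therefore simple, and its eigenvectors $|m\rangle$ have nonzero $\pm$ components. We normalize them by $\langle-|m\rangle=1$ and set $c_m=\langle+|m\rangle\neq0$.

Expand $|\psi\rangle\in\mathcal S$ in this basis. Write $[mn]$ for a coefficient with letters $m,n$ on a given bond and all other letters fixed, and likewise for longer strings. The blockade requires

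$$\sum_{m,n}c_m\,e^{-it(\epsilon_m+\epsilon_n)}[mn]=0\qquad\text{for all }t .$$

Separating the frequencies gives

$$
\begin{gathered}
{}[11]=[33]=0,\qquad c_1[12]+c_2[21]=0,\qquad c_2[23]+c_3[32]=0,\\
c_1[13]+c_3[31]+c_2[22]=0 .
\end{gathered}\tag{19}
$$

Suppose first that $\epsilon_1+\epsilon_3\ne2\epsilon_2$. The last relation then splits, and $[22]=0$ separately. Any two distinct adjacent letters can be exchanged at the cost of a nonzero factor. Every word of length $N\ge4$ repeats a letter, so $\psi=0$.

Suppose next that $\epsilon_1+\epsilon_3=2\epsilon_2$. Placing a letter $1$ before or after the last relation gives

$$c_3[131]=-c_2[122],\qquad c_1[131]=-c_2[221].$$

Since $[122]=(c_2/c_1)^2[221]$, it follows that $(c_1c_3-c_2^2)[221]=0$. The same relations hold with $1$ and $3$ exchanged.

In any word we can now move all letters $2$ to the left and shorten the remaining alternating string. Together with the last relation in Eq. (19), this expresses every coefficient through those of the four words

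$$2\cdots21,\qquad2\cdots23,\qquad2\cdots213,\qquad2\cdots231 .$$

Thus $\dim\mathcal S\le4$. For $N\ge4$ each of these words contains $221$ or $223$, so $\mathcal S\neq\{0\}$ requires $c_1c_3=c_2^2$.

Equal spacing gives $3\epsilon_2=\operatorname{tr}h=a+b$. If $a=b$, then $\epsilon_2=a$, and so $a=b=0$. If $a\ne b$, then $c_m=(\epsilon_m-a)/(\epsilon_m-b)$. The condition $c_1c_3=c_2^2$ reduces to $(\epsilon_2-a)^2=(\epsilon_2-b)^2$, so that $2\epsilon_2=a+b$. In both cases $a+b=8\mu/\kappa$ vanishes.

Conversely, at $\mu=0$ the four-dimensional space of Sec. 3.4 lies in $\mathcal S$. This proves Eq. (18).
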